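# A short proof of the limit theorems for Lévy flights on a one-dimensional Lévy random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stivanello, Bet, Bianchi, Lenci and Magnanini found the annealed scaling limits of a heavy-tailed random walk on a heavy-tailed renewal point process. The difficult cases are limits in the Skorokhod topology $J_2$. We derive all their limit theorems from one elementary lemma, which builds the required time change by cutting intervals into pieces. The proof does not sort the walk and uses no outside theorem on composition or addition in Skorokhod space. In a separate section we determine when the topologies can be improved. In two regimes the convergence holds in $J_1$.

## 1. Introduction

### The model

Let $\alpha,\beta\in(0,1)\cup(1,2]$. Let $(\zeta_k)_{k\in\mathbb Z}$ be i.i.d. positive random variables, and let $(\xi_k)_{k\ge1}$ be an independent i.i.d. integer-valued sequence. The medium $\omega$, the underlying walk $S$ and the flight $Y$ are defined by
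$$
\omega_0=0,\qquad \omega_k-\omega_{k-1}=\zeta_k,\qquad S_n=\xi_1+\dots+\xi_n,\qquad Y_n=\omega_{S_n}.
$$
Put $\nu=\mathbb E\zeta_1$ if $\beta>1$, and $\nu=0$ if $\beta<1$. Put $\mu=\mathbb E\xi_1$ if $\alpha>1$, and $\mu=0$ if $\alpha<1$. Thus $\mu\ne0$ implies $\alpha>1$.

We assume that both laws lie in normal domains of attraction:
$$
n^{-1/\beta}(\omega_n-\nu n)\Rightarrow Z_+(1),\qquad n^{-1/\alpha}(S_n-\mu n)\Rightarrow W(1).
$$
Here $Z_+$ and $W$ are nondegenerate stable Lévy processes of indices $\beta$ and $\alpha$. They are necessarily strictly stable. Let $Z_-$ be a copy of $Z_+$, with $Z_+,Z_-,W$ independent. Define
$$
Z(s)=\begin{cases}Z_+(s),&s\ge0,\\-Z_-(-s),&s<0,\end{cases}
\qquad\qquad V=\operatorname{sgn}(\mu)\,|\mu|^{1/\beta}Z_+ .
$$

### The topologies

We use the definitions of [1]. Let $D$ be the space of càdlàg functions on $[0,\infty)$. We say that $f_n\to f$ in $J_2$ if, for every continuity point $T>0$ of $f$, there are bijections $\lambda_n$ of $[0,T]$ such that
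$$
\sup_{t\le T}|\lambda_n(t)-t|\to0,\qquad \sup_{t\le T}|f_n(\lambda_n(t))-f(t)|\to0 .
$$
Convergence in $J_1$ requires in addition that the $\lambda_n$ be increasing homeomorphisms.

Convergence in law means $\mathbb EF(X_n)\to\mathbb EF(X)$ for every bounded continuous $F$. A $J_2$-continuous $F$ is $J_1$-continuous, hence measurable. So in either topology it suffices to find copies of the processes that converge almost surely.

### The theorem

**Theorem 1** ([1, Theorems 2.1–2.4]). *In each row of the table, $X_n$ converges in law to $X$ in the stated sense.*

| | Regime | $X_n(t)$ | $X(t)$ | Sense |
|---|---|---|---|---|
| (a) | $\beta<1,\ \mu=0$ | $n^{-1/(\alpha\beta)}Y_{\lfloor nt\rfloor}$ | $Z(W(t))$ | finite-dimensional |
| (b) | $\beta<1,\ \mu\ne0$ | $n^{-1/\beta}Y_{\lfloor nt\rfloor}$ | $V(t)$ | $J_2$ |
| (c) | $\beta>1,\ \mu=0$ | $n^{-1/\alpha}Y_{\lfloor nt\rfloor}$ | $\nu W(t)$ | $J_1$ |
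| (d) | $\beta>1,\ \mu\ne0$ | $n^{-1}Y_{\lfloor nt\rfloor}$ | $\nu\mu t$ | $J_1$ |
| (e) | $1<\alpha<\beta,\ \mu\ne0$ | $n^{-1/\alpha}(Y_{\lfloor nt\rfloor}-\nu\mu nt)$ | $\nu W(t)$ | $J_1$ |
| (f) | $1<\beta<\alpha,\ \mu\ne0$ | $n^{-1/\beta}(Y_{\lfloor nt\rfloor}-\nu\mu nt)$ | $V(t)$ | $J_2$ |
| (g) | $1<\beta=\alpha,\ \mu\ne0$ | $n^{-1/\beta}(Y_{\lfloor nt\rfloor}-\nu\mu nt)$ | $V(t)+\nu W(t)$ | $J_2$ |

### Previous work

Underlying walks of finite variance were studied in [3, 4, 5]. Theorem 1 was proved for $\alpha,\beta\neq2$ by Stivanello, Bet, Bianchi, Lenci and Magnanini [1]. Lenci's survey [2] observes that their proof also allows the index $2$. I know of no other proof.

Most of the work in [1] concerns rows (b), (f) and (g), where a path with jumps is composed with a non-monotone time change. That argument has four steps.

1. It sorts the values of the walk into increasing order.
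2. It bounds the displacement of the sorting permutation, on events where the fluctuations of the walk are controlled.
3. It applies Whitt's $J_1$ composition theorem to a càdlàg modification of the medium, and estimates the error caused by the modification.
4. For (g), it proves in an appendix that addition is $J_2$-continuous at pairs with no common jump. This requires altering two families of bijections so that they can be glued together.

### What is new

The proof in Sections 2 and 3 removes all four steps. We keep track only of the limit points of $X_n(t_n)$ as $t_n\to t$. Composition and addition then take one sentence each, and monotonicity plays no role. A bijection is constructed once, for arbitrary càdlàg functions, in Lemma 2.

Section 4, which is not needed for Theorem 1, contains a new result on the optimality of the topologies.

Several ingredients are borrowed. The condition on limit points is the first of three conditions in Ethier and Kurtz's characterization of $J_1$ convergence [7, Proposition 3.6.5]. Lemma 2 is a sequential form of the classical description of $J_2$ by closeness of graphs (see [10], [12, §11.5] and [8]). I do not claim that description as new, and I prove the lemma from the definition. The coupling and the identity (2) below come from [1], and the argument for row (a) is in substance that of [1, 5].

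Apart from basic properties of càdlàg functions and Lévy processes, the proof of Theorem 1 uses three textbook facts. All three are also used in [1].

- **Functional limit theorem** [12, §§4.3, 4.5]. If the $\eta_i$ are i.i.d. and $n^{-1/\gamma}\sum_{i\le n}\eta_i$ converges to a $\gamma$-stable law, then $n^{-1/\gamma}\sum_{i\le nt}\eta_i$ converges in law in $J_1$ to the corresponding Lévy process.
- **Skorokhod representation** [12, Theorem 3.2.2]. Convergence in law in a separable metric space can be realized as almost sure convergence of copies.
- **Partitions** [6, §12, Lemma 1]. For $f\in D$ and $\varepsilon,T>0$, one can partition $[0,T)$ into finitely many intervals $[u,v)$ of length less than $\varepsilon$, on each of which the oscillation of $f$ is less than $\varepsilon$. We call such a partition *$\varepsilon$-fine for $f$*.

## 2. Two lemmas

Let $f$ be a function on $[0,\infty)$ or on $\mathbb R$ that has one-sided limits everywhere and equals one of them at each point. Put
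$$
L_f(t)=\{f(t-),f(t+)\},
$$
with the convention $f(0-)=f(0)$ on the half-line. We write $f_n\rightsquigarrow f$ if
$$
\operatorname{dist}\bigl(f_n(t_n),L_f(t)\bigr)\to0\qquad\text{whenever }t_n\to t. \tag{1}
$$
If $f$ is continuous at $t$, this says that $f_n(t_n)\to f(t)$. Property (1) also holds along subsequences, since missing terms can be filled in by $t_n=t$.

**Lemma 1.**

1. *If $f_n\to f$ in $J_2$, and in particular if $f_n\to f$ in $J_1$, then $f_n\rightsquigarrow f$.*
2. *Let $z_n\rightsquigarrow z$ on $\mathbb R$, with $z$ continuous at $0$. Let $\sigma_n(t)\to\mu t$ locally uniformly on $[0,\infty)$, with $\mu\ne0$. Then $z_n\circ\sigma_n\rightsquigarrow z(\mu\,\cdot)$.*
3. *If $f_n\rightsquigarrow f$, $g_n\rightsquigarrow g$, and $f,g$ have no common jump, then $f_n+g_n\rightsquigarrow f+g$.*

*Proof.* Let $t_n\to t$.

1. Take the bijections $\lambda_n$ for a continuity point $T>t$. Then $u_n=\lambda_n^{-1}(t_n)\to t$ and $f_n(t_n)-f(u_n)\to0$, while $\operatorname{dist}(f(u_n),L_f(t))\to0$.
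2. We have $\sigma_n(t_n)\to\mu t$ and $L_z(\mu t)=L_{z(\mu\,\cdot)}(t)$.
3. One of $L_f(t)$ and $L_g(t)$ is a single point, so $L_f(t)+L_g(t)=L_{f+g}(t)$. ∎

**Lemma 2.** *If $f_n,f\in D$ and $f_n\rightsquigarrow f$, then $f_n\to f$ in $J_2$.*

*Proof.* Fix $\varepsilon>0$ and a continuity point $T>0$ of $f$. Give the plane the maximum norm.

Let $I_1,\dots,I_m$ be an $\varepsilon$-fine partition of $[0,T)$ for $f$. Choose a continuity point $c_i\in I_i$ of $f$, and let $Q_i$ be the open ball of radius $\varepsilon$ about $(c_i,f(c_i))$. It contains the closure of the graph of $f$ over $I_i$. Hence the open set $Q=\bigcup_iQ_i$ contains $\{t\}\times L_f(t)$ for every $t\in[0,T]$.

For large $n$, the graph of $f_n$ over $[0,T]$ lies in $Q$. Otherwise, along a subsequence, there would be points $(t_n,f_n(t_n))\notin Q$ with $t_n$ convergent, contradicting (1). For large $n$ we also have $(c_i,f_n(c_i))\in Q_i$ for every $i$, and the $c_i$ are more than $1/n$ apart.

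For such $n$, take a $1/n$-fine partition of $[0,T)$ for $f_n$, and call its intervals *cells*. Give each cell a label $i$ such that the graph of $f_n$ over that cell meets $Q_i$. For the cell containing $c_i$, choose the label $i$. Then every label is used.

Cut $I_i$ into as many intervals $[u,v)$ as there are cells labelled $i$. Map these intervals onto those cells, one onto each, by increasing affine maps. Together with $\lambda_n(T)=T$, this defines a bijection $\lambda_n$ of $[0,T]$.

If $t\in I_i$, then $(t,f(t))$ lies in $Q_i$, and $(\lambda_n(t),f_n(\lambda_n(t)))$ lies within $1/n$ of $Q_i$. Therefore
$$
\max\bigl\{|\lambda_n(t)-t|,\ |f_n(\lambda_n(t))-f(t)|\bigr\}\le2\varepsilon+1/n\qquad(0\le t<T).
$$
Also $f_n(T)\to f(T)$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 3. Proof of Theorem 1

Let $r_n=\lceil n^{1/\alpha}\rceil$ if $\mu=0$, and $r_n=n$ if $\mu\ne0$. Write $[x]$ for $x$ rounded toward zero. For $s\in\mathbb R$ and $t\ge0$, set
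$$
Z_n(s)=\frac{\omega_{[r_ns]}-\nu[r_ns]}{r_n^{1/\beta}},\qquad
W_n(t)=\frac{S_{\lfloor nt\rfloor}-\mu\lfloor nt\rfloor}{n^{1/\alpha}},
$$
$$
\sigma_n(t)=\frac{S_{\lfloor nt\rfloor}}{r_n}=\frac{\mu\lfloor nt\rfloor+n^{1/\alpha}W_n(t)}{r_n}.
$$
Adding and subtracting $\nu S_{\lfloor nt\rfloor}$ gives
$$
Y_{\lfloor nt\rfloor}-\nu\mu\lfloor nt\rfloor=r_n^{1/\beta}\,Z_n(\sigma_n(t))+\nu\,n^{1/\alpha}\,W_n(t). \tag{2}
$$
In particular, $X_n$ is a function of $(Z_n,W_n)$.

The processes $Z_n(s)$, $-Z_n(-s)$ and $W_n(s)$, for $s\ge0$, are independent normalized partial-sum processes. They therefore converge jointly in law in $J_1$ to $Z_+,Z_-,W$. By Skorokhod representation we may assume that they converge almost surely.

Below, $o(1)$ denotes a function that almost surely tends to zero locally uniformly. Adding such a function preserves both $J_1$ convergence and $\rightsquigarrow$. The following statements hold almost surely.

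- $Z_n\rightsquigarrow Z$ on $\mathbb R$. This is Lemma 1(1) on each half-line, together with $Z_\pm(0)=0$.
- $Z_n$ and $W_n$ are bounded on compact sets, uniformly in $n$, by their $J_1$ convergence.
- $\sigma_n=W_n+o(1)$ if $\mu=0$, and $\sigma_n(t)=\mu t+o(1)$ if $\mu\ne0$. In both cases $Z_n\circ\sigma_n$ is bounded on compact sets, uniformly in $n$.

**Row (a).** By (2), $X_n=Z_n\circ\sigma_n+o(1)$. Fix $t$. A Lévy process is almost surely continuous at any fixed time. So almost surely $W$ is continuous at $t$ and, by independence, $Z$ is continuous at $W(t)$. Applying (1) twice gives $\sigma_n(t)\to W(t)$ and then $X_n(t)\to Z(W(t))$. Almost surely this holds simultaneously at any given finite set of times.

**Rows (c) and (e).** Here $r_n^{1/\beta}/n^{1/\alpha}\to0$. By (2), $X_n=\nu W_n+o(1)$, which tends to $\nu W$ in $J_1$.

**Row (d).** Here $n^{1/\beta}/n\to0$ and $n^{1/\alpha}/n\to0$. By (2), $X_n(t)=\nu\mu t+o(1)$.

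**Rows (b), (f) and (g).** Put $\kappa=\nu$ in row (g), and $\kappa=0$ in the other two rows. By (2),
$$
X_n=Z_n\circ\sigma_n+\kappa W_n+o(1). \tag{3}
$$
Almost surely the càdlàg processes $Z(\mu\,\cdot)$ and $W$ have no common jump. Indeed, $W$ has countably many jumps, and $Z(\mu\,\cdot)$ is an independent Lévy process. Lemma 1 now gives
$$
X_n\rightsquigarrow Z(\mu\,\cdot)+\kappa W,
$$
and Lemma 2 turns this into $J_2$ convergence. By strict stability, $(Z(\mu\,\cdot),W)$ has the law of $(V,W)$, for either sign of $\mu$. ∎

**Remark.** The appendix of [1] notes that its $J_2$ limits also hold in a topology called $J_{3/2}$, in which the bijections must consist of finitely many increasing continuous pieces. The bijections in Lemma 2 have this form, so the proof gives that refinement too. In fact, Lemmas 1 and 2 show that $J_{3/2}$ and $J_2$ have the same convergent sequences in $D$. They also give the addition theorem of that appendix on the half-line.

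## 4. When the topologies can be improved

Skorokhod's other two topologies are $M_1$ and $M_2$; see [12, §11.5]. Convergence in $J_1$ implies convergence in $J_2$ and in $M_1$, and each of these implies convergence in $M_2$.

Remarks in [1], repeated in [2], assert that the limit in (a) fails to be càdlàg with positive probability, and that (b), (f) and (g) fail in $J_1$ and $M_1$. Each assertion needs an extra hypothesis. The next theorem gives the exact conditions.

**Theorem 2.**

1. *In row (a), if $\alpha<1$, then $Z\circ W$ is almost surely càdlàg and the convergence holds in $J_1$. If $\alpha>1$, then $X_n$ does not converge in law in any of the four topologies.*
2. *In rows (b), (f) and (g), suppose that $\beta<2$. If $\mu\xi_1\ge0$ almost surely, then the convergence holds in $J_1$. Otherwise it fails in $M_1$, and hence in $J_1$.*

In the remaining case of row (g), namely $\alpha=\beta=2$, the limit is continuous and (1) gives locally uniform convergence.

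### Proof of part 1 for $\alpha<1$

A strictly stable process of index less than $1$ is the sum of its jumps, and these are absolutely summable on bounded intervals [9, §§14, 19]. Let $K_T$ be the closure of $W([0,T])$. Cut $[0,T]$ at the finitely many jumps of absolute size greater than $\delta$. This shows that $K_T$ is covered by finitely many closed intervals of total length at most
$$
\sum_{t\le T}|\Delta W(t)|\,\mathbf 1_{\{|\Delta W(t)|\le\delta\}} .
$$
Letting $\delta\to0$, we see that the compact set $K_T$ has Lebesgue measure zero.

The locations of the jumps of $Z$ exceeding a given positive size form a homogeneous Poisson process independent of $W$. So almost surely $Z$ is continuous at every point of $K_T$, for all integer $T$ and hence for all $T$. It follows that $Z\circ W$ is càdlàg. Since $Z$ is strictly increasing, $Z\circ W$ and $W$ have the same continuity points.

Use the coupling of Section 3, and let $T$ be such a point. Let $\lambda_n$ be homeomorphisms of $[0,T]$ witnessing $\sigma_n\to W$ in $J_1$. We claim that
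$$
\sup_{t\le T}\bigl|Z_n(\sigma_n(\lambda_n(t)))-Z(W(t))\bigr|\to0 .
$$
If not, then along a subsequence there are times $t_n$ at which the difference stays away from zero, with $W(t_n)\to x\in K_T$. Then also $\sigma_n(\lambda_n(t_n))\to x$. Since $Z_n\rightsquigarrow Z$ and $Z$ is continuous at $x$, both terms tend to $Z(x)$, a contradiction. The claim gives $X_n\to Z\circ W$ in $J_1$. ∎

### Proof of part 1 for $\alpha>1$

Now $W$ hits each given point with positive probability [9, §43]. It has mean zero, so by scaling $\mathbb P(W(t)>0)$ and $\mathbb P(W(t)<0)$ are positive constants for $t>0$. By Blumenthal's zero–one law, $W$ almost surely takes both signs in every interval $(0,\delta)$.

Condition on $Z$, and let $x>0$ be the location of the first jump of $Z_+$ larger than $1$. With positive probability the hitting time $\tau$ of $x$ by $W$ is finite. By the strong Markov property, $W$ then takes values on both sides of $x$ in every interval $(\tau,\tau+\delta)$. By right-continuity it does so at times in any prescribed countable dense set $H$.

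Since $Z$ is increasing, the following event therefore has positive probability: the restriction of $Z\circ W$ to $H$ crosses some nondegenerate interval with rational endpoints infinitely often in bounded time.

Suppose that $X_n$ converged in law to a càdlàg process $X'$ in one of the four topologies. In each of them, evaluation at $t$ is continuous at paths that are continuous at $t$. Choose $H$ to avoid the countably many times at which $X'$ jumps with positive probability. By Theorem 1(a), the restrictions of $X'$ and $Z\circ W$ to $H$ have the same law. But the event above is impossible for a càdlàg path. ∎

### Proof of part 2

By reflection we may assume that $\mu>0$.

Suppose first that $\xi_1\ge0$ almost surely. Then $\sigma_n$ is nonnegative and nondecreasing, so two theorems of Whitt apply [11, Theorems 3.1 and 4.1]:

- Composition with nonnegative nondecreasing time changes is $J_1$-continuous when the limiting time change is continuous and strictly increasing.
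- Addition is $J_1$-continuous at pairs with no common jump.

Applied to (3), they give convergence in $J_1$.

Otherwise, choose integers $a,b\ge1$ with $\mathbb P(\xi_1=a)>0$ and $\mathbb P(\xi_1=-b)>0$. Call a time $k\ge0$ *good* if

- $S_k>S_j$ for all $j<k$, and
- the walk next takes $b$ steps equal to $a$, followed by $a$ steps equal to $-b$.

Let $q=\mathbb P(S_j>0\text{ for all }j\ge1)$. Since $S_j\to\infty$, the walk almost surely attains its minimum for a last time. Each $k$ is that time with probability at most $q$, so $q>0$. Reversing the first $k$ increments shows that $k$ is good with probability at least
$$
p=q\,\mathbb P(\xi_1=a)^b\,\mathbb P(\xi_1=-b)^a>0 .
$$

Let $N_n\le n$ be the number of good times $k<n$. Let $A_n$ be the event that $\zeta_{S_k+1}>n^{1/\beta}$ for one of them, and put $\pi_n=\mathbb P(\zeta_1>n^{1/\beta})$. Since $\zeta_1$ is positive and lies in a normal domain of attraction with $\beta<2$, we have $n\pi_n\to c$ for some $c>0$ [12, §4.5].

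The sites $S_k$ at good times are distinct, and the medium is independent of the walk. By concavity of $x\mapsto1-(1-\pi_n)^x$,
$$
\mathbb P(A_n)=\mathbb E\bigl[1-(1-\pi_n)^{N_n}\bigr]\ge\frac{\mathbb EN_n}{n}\bigl(1-(1-\pi_n)^n\bigr).
$$
Hence $\liminf_n\mathbb P(A_n)\ge p(1-e^{-c})>0$.

On $A_n$ there is $k<n$ with $Y_{k+b}>Y_k+n^{1/\beta}$ and $Y_{k+a+b}=Y_k$. The centering term in $X_n$ changes by $O(n^{-1/\beta})$ during these steps. So for large $n$, on $A_n$ there are times $t_1<t_2<t_3\le2$ with $t_3-t_1=(a+b)/n$ and
$$
X_n(t_2)>\max\{X_n(t_1),X_n(t_3)\}+\tfrac12 .
$$

Let $w_\delta(f)$ be the supremum, over $t_1<t_2<t_3\le2$ with $t_3-t_1\le\delta$, of the distance from $f(t_2)$ to the segment joining $f(t_1)$ and $f(t_3)$. Convergence in law in $M_1$ requires
$$
\lim_{\delta\downarrow0}\limsup_n\mathbb P\bigl(w_\delta(X_n)>\tfrac12\bigr)=0
$$
by [12, Theorem 12.12.3]. The lower bound on $\mathbb P(A_n)$ shows that this fails. ∎

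## References

1. S. Stivanello, G. Bet, A. Bianchi, M. Lenci and E. Magnanini, *Limit theorems for Lévy flights on a 1D Lévy random medium*, Electron. J. Probab. 26 (2021), doi:10.1214/21-EJP626. Theorem numbers refer to arXiv:2007.03384.
2. M. Lenci, *Discrete- and continuous-time random walks in 1D Lévy random medium*, Springer, 2023, doi:10.1007/978-981-19-6462-6_13; arXiv:2112.08822.
3. A. Bianchi, G. Cristadoro, M. Lenci and M. Ligabò, *Random walks in a one-dimensional Lévy random environment*, J. Stat. Phys. 163 (2016); arXiv:1411.0586.
4. M. Magdziarz and W. Szczotka, *Diffusion limit of Lévy–Lorentz gas is Brownian motion*, Commun. Nonlinear Sci. Numer. Simul. 60 (2018).
5. A. Bianchi, M. Lenci and F. Pène, *Continuous-time random walk between Lévy-spaced targets in the real line*, Stochastic Process. Appl. 130 (2020); arXiv:1806.02278.
6. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
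7. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
8. N. Freeman and J. M. Swart, *Skorokhod's topologies on path space*, arXiv:2301.05637.
9. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
10. A. V. Skorokhod, *Limit theorems for stochastic processes*, Theory Probab. Appl. 1 (1956), 261–290.
11. W. Whitt, *Some useful functions for functional limit theorems*, Math. Oper. Res. 5 (1980), 67–85.
12. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
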